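# Stiefel-Whitney Classes for Finite Linear, Symplectic and Orthogonal Groups in Characteristic Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a power of $2$, and let $G$ be a general linear, special linear, symplectic or orthogonal group over $\mathbb F_q$. We prove that the total Stiefel-Whitney Class of an orthogonal representation of $G$ is determined by its degree and its character values at involutions. There is exactly one exception, $G=\mathrm{SL}(3,4)$. For $\mathrm{GL}(n,q)$ and $\mathrm{Sp}(2n,q)$ we deduce a product formula with explicit exponents. We also treat the mod $p$ Chern classes of $\mathrm{GL}(n,q)$ in any defining characteristic $p$.

**Contents**

1. Introduction
2. Notations and Preliminaries
3. Linear Groups
4. Symplectic and Orthogonal Groups
5. Product Formula for Total SWCs
6. Examples

## 1. Introduction

The Stiefel-Whitney Classes (SWCs) of an orthogonal representation $\pi$ of a finite group depend only on its character $\chi_\pi$. The problem is to find which character values they depend on, and how.

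For groups of Lie type with $q$ odd, formulas were found by Ganguly and Joshi [GJ] for $\mathrm{GL}(n,q)$, and by Malik and Spallone for $\mathrm{SL}(2,q)$ in [MS1], for $\mathrm{SL}(2n+1,q)$ in [MS2], and for $\mathrm{Sp}(2n,q)$ in [MS3]. In the last case the total SWC $w(\pi)$ is a product of fixed classes, with exponents read off from $\chi_\pi$ at involutions. These proofs begin with a subgroup that detects the mod $2$ cohomology $H^*(G)$.

For $q$ even this starting point is missing. Even the cohomology of $\mathrm{GL}(n,2)$ is unknown in general (see [LS]). To our knowledge, apart from small groups covered by exceptional isomorphisms, the only case treated so far is $\mathrm{SL}(2,q)$, whose Sylow $2$-subgroup is elementary abelian [MS1, Theorem 1.3]. In this paper we treat arbitrary rank. Except in Theorem 1.4, $q$ is a power of $2$.

**Theorem 1.1.** *Let $G$ be one of*
$$\mathrm{GL}(n,q),\quad \mathrm{SL}(n,q),\quad \mathrm{Sp}(2n,q),\quad \mathrm O^\pm(2n,q),\quad \Omega^\pm(2n,q),$$
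*other than $\mathrm{SL}(3,4)$. Two orthogonal representations $\pi,\pi'$ of $G$ satisfy $w(\pi)=w(\pi')$ if and only if*
$$\deg\pi-\chi_\pi(t)=\deg\pi'-\chi_{\pi'}(t)\quad\text{for every involution } t\in G.$$
*For $\mathrm{SL}(3,4)$ this is false.*

Quillen's theorem [Q] shows, for any finite group, that this condition makes $w(\pi)-w(\pi')$ nilpotent. Theorem 1.1 says that the difference is zero in $H^*(G)$ itself.

**Corollary 1.2.** *For these groups $G\neq\mathrm{SL}(3,4)$, the total SWCs generate a free abelian group whose rank is the number of classes of involutions. Each $w_k(\pi)$ is a linear combination of fixed classes, whose coefficients are integer-valued polynomials in the numbers $\deg\pi-\chi_\pi(t)$.*

(Compare [BGS] for symmetric groups.)

Next, let $G$ be $\mathrm{GL}(n,q)$ or $\mathrm{Sp}(2n,q)$, with natural module $V$. Let $X\subset V$ be a subspace of dimension $\lfloor n/2\rfloor$ in the first case, and a Lagrangian in the second. The elements acting trivially on $X$ and $V/X$ form an elementary abelian group $E$. The stabilizer $P$ of $X$ acts on the character group $E^\vee=H^1(E)$. Here is our product formula.

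**Theorem 1.3.** *For each $P$-orbit $\mathcal O$ of nontrivial characters of $E$, there is a unique class $\mathcal D_{\mathcal O}$ which is the total SWC of a virtual representation of $G$ and restricts to $\prod_{v\in\mathcal O}(1+v)$ on $E$. Every orthogonal representation $\pi$ of $G$ satisfies*
$$w(\pi)=\prod_{\mathcal O}\mathcal D_{\mathcal O}^{\,m_{\mathcal O}(\pi)},\qquad\text{where}\quad m_{\mathcal O}(\pi)=\frac1{|E|}\sum_{e\in E}v(e)\chi_\pi(e)\quad\text{for } v\in\mathcal O .$$

This is the counterpart for even $q$ of the main formula of [MS3]. The required virtual representations are constructed in Section 5.

The method also applies to Chern classes.

**Theorem 1.4.** *Let $q$ be a power of any prime $p$. Two complex representations $\pi,\pi'$ of $\mathrm{GL}(n,q)$ have the same total Chern class mod $p$ if and only if $\deg\pi-\chi_\pi(u)=\deg\pi'-\chi_{\pi'}(u)$ for every $u$ of order $p$.*

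We do not claim that $E$ detects the whole subring generated by SWCs. Unitary and exceptional groups are not treated.

Instead of computing $H^*(G)$, we study a quotient $\mathcal W(G)$ of the real representation ring in which every square is $0$ or $1$. Theorem 1.1 follows from a sharp upper bound on its dimension. The use of representation-ring relations to study SWCs goes back to Guillot [Gu] and Guillot and Mináč [GM], and Lemma 2.4 is a form of the dihedral relation in [GM]. To obtain the bound we adapt the theory of derivatives for $\mathrm{GL}(n,q)$ (see [Z]), and the root exchange and tower arguments of Ginzburg, Rallis and Soudry [GRS]. Section 5 adapts the low rank representations of Gurevich and Howe [GH].

Section 2 introduces $\mathcal W(G)$. Section 3 treats the linear groups and proves Theorem 1.4. The symplectic and orthogonal groups are handled together in Section 4, which completes the proof of Theorem 1.1. We prove Theorem 1.3 in Section 5 and give examples in Section 6.

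## 2. Notations and Preliminaries

### 2.1. Representations

We identify an orthogonal representation with its real form. Outside Section 3.5, all representations are real. Write $RO(G)$ for the real representation ring, and $\mathrm{reg}$ for the regular representation. A *quadratic character* is a homomorphism to $\{\pm1\}$.

Put $F=\mathbb F_q$ with $q=2^f$, and $\psi(a)=(-1)^{\mathrm{Tr}\,a}$, where $\mathrm{Tr}$ is the trace to $\mathbb F_2$. The characters of an $F$-vector space are the $\psi_\xi=\psi\circ\xi$, for $\xi$ a linear functional.

Decomposition into isotypic components gives the following.

**Lemma 2.1.** *Let $A$ be an elementary abelian $2$-group. Every representation of $A\rtimes M$ has the form $\bigoplus_\lambda\mathrm{Ind}_{A\rtimes M_\lambda}^{A\rtimes M}(\lambda\otimes z_\lambda)$. Here $\lambda$ runs over representatives of the $M$-orbits of characters of $A$, and $z_\lambda$ is a representation of the stabilizer $M_\lambda$ whose degree is the multiplicity of $\lambda$.*

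### 2.2. Characteristic Classes

The total SWC extends to a homomorphism from $RO(G)$ to the units of $\prod_iH^i(G)$. We use three known facts.

**(W1)** The SWCs of $xy$ are polynomials in those of $x$ and $y$. The polynomials depend only on $\deg x$ and $\deg y$.

**(W2)** If $w(x)\ne1$, the least $i>0$ with $w_i(x)\ne0$ is a power of $2$.

**(W3)** Let $x_1,\dots,x_d$ be integer combinations of quadratic characters, each of degree $0$. Then $w_i(x_1\cdots x_d)=0$ for $0<i<2^{d-1}$, and
$$w_{2^{d-1}}(x_1\cdots x_d)=\sum_{2^{r_1}+\dots+2^{r_d}=2^{d-1}}w_1(x_1)^{2^{r_1}}\cdots w_1(x_d)^{2^{r_d}}.$$

Fact (W1) follows from the Künneth formula for $BO\times BO$, and (W2) from Wu's formula. Fact (W3) is proved in [GM, Section 2.1] for $x_i=\lambda_i-1$, and the general case follows by additivity in each $x_i$.

### 2.3. The Ring $\mathcal W(G)$

Put
$$J(G)=\{x\in RO(G):\deg x=0,\ w(x)=1\},$$
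$$I(G)=\{x\in RO(G):\chi_x(t)=0\text{ whenever }t^2=1\}.$$
Restriction to subgroups of order $2$ shows that $J(G)\subseteq I(G)$. The equivalence in Theorem 1.1 is the assertion $J(G)=I(G)$. Define
$$\mathcal W(G)=RO(G)\big/\big(2RO(G)+J(G)\big).$$

**Lemma 2.2.**

1. *$J(G)$ is an ideal, so $\mathcal W(G)$ is a ring.*
2. *Pullback along homomorphisms and induction from subgroups are well defined on $\mathcal W$.*
3. *In $\mathcal W(G)$ we have $x^2=\deg x$ for all $x$.*
4. *If $K$ has odd index in $G$, then induction $\mathcal W(K)\to\mathcal W(G)$ is surjective, and restriction is injective.*

*Proof.* (1) If $x\in J(G)$, then (W1) gives $w(xy)=w(0\cdot y)=1$.

(2) This is clear for pullback. For induction it is contained in [FM], and here is a direct argument. Let $K$ have index $r$, and let $\pi,\pi':K\to\mathrm O(d)$ have the same SWCs. They induce the same map on mod $2$ cohomology, hence chain homotopic maps on mod $2$ chains. Extended powers preserve chain homotopies [May, Lemma 1.1]. So the two maps $K\wr S_r\to\mathrm O(d)\wr S_r$ agree on cohomology. The induced representations are the composites
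$$G\to K\wr S_r\to\mathrm O(d)\wr S_r\to\mathrm O(dr),$$
and therefore have the same SWCs.

(3) Let $\pi$ be the standard representation of $\mathrm O(d)$. Then $\mathrm{Sym}^2\pi-\Lambda^2\pi-d$ restricts to $0$ on the diagonal subgroup, which detects $H^*(B\mathrm O(d))$. So its total SWC is $1$. Since $\pi^2=\mathrm{Sym}^2\pi+\Lambda^2\pi$, the claim follows for representations of $G$. Squaring is additive mod $2$, which gives the general case.

(4) The composite $\mathrm{Ind}\circ\mathrm{Res}$ is multiplication by $\mathrm{Ind}_K^G1$, which is a unit by (3). ∎

Let $\nu(G)$ be the number of conjugacy classes of elements $t$ with $t^2=1$, including the identity.

**Proposition 2.3.** *If $\dim_{\mathbb F_2}\mathcal W(G)\le\nu(G)$, then $J(G)=I(G)$.*

*Proof.* The group $RO(G)/I(G)$ is free of rank $\nu(G)$. Hence $RO(G)/J(G)\cong\mathbb Z^{\nu(G)}\oplus I(G)/J(G)$, and the hypothesis makes $I(G)/J(G)$ finite of odd order. But $w(x)^k=1$ with $k$ odd forces $w(x)=1$, as one sees from the lowest nonconstant term. ∎

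From now on, identities between representations are understood in $\mathcal W$ unless we say otherwise.

**Lemma 2.4.** *Let $K_0$ have index $2$ in $K$, and let $t\in K\setminus K_0$. Let $\lambda$ be a quadratic character of $K_0$, with conjugate $\lambda^t$. If a representation $z$ of $K_0$ extends to $K$, then*
$$\mathrm{Ind}_{K_0}^K(\lambda\lambda^tz)=\mathrm{Ind}_{K_0}^Kz .$$

*Proof.* By Lemma 2.2(3), $0=(\mathrm{Ind}\,\lambda)^2=\mathrm{Ind}(1+\lambda\lambda^t)$. Multiply by an extension of $z$. ∎

### 2.4. Involutions

For $\mathrm{GL}(n,q)$ and $\mathrm{SL}(n,q)$, the classes with $t^2=1$ are classified by $l=\mathrm{rank}(t-1)$, so $\nu=\lfloor n/2\rfloor+1$.

For the other groups we use [AS, Sections 7 and 8]. In $\mathrm{Sp}(2n,q)$ and $\mathrm O^+(2n,q)$ the classes are
$$\mathsf a_l\ (l\ge0\text{ even}),\qquad \mathsf b_l\ (l\text{ odd}),\qquad \mathsf c_l\ (l\geq2\text{ even}),\qquad\text{with } l\le n.$$
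Type $\mathsf a$ means that $(v,tv)=0$ for all $v$. In $\mathrm O^-(2n,q)$ the list is the same, without $\mathsf a_n$. The groups $\Omega^\pm(2n,q)$ contain the classes with $l$ even, and $\mathsf a_n$ splits into two classes in $\Omega^+(2n,q)$.

## 3. Linear Groups

### 3.1. General Linear and Affine Groups

Let $U=U_{k+1}$ be the upper unitriangular subgroup of $\mathrm{GL}(k+1,q)$. Let $A_k=F^k\rtimes\mathrm{GL}(k,q)$ be the subgroup of matrices with last row $(0,\dots,0,1)$. Call a character of $U$ *superdiagonal* if it depends only on the entries $u_{i,i+1}$.

**Lemma 3.1.** *Let $K$ be $A_k$, $\mathrm{SL}(k+1,q)$ or $\mathrm{GL}(k+1,q)$, and let $M$ be any finite group. Then $\mathcal W(K\times M)$ is spanned by the elements $(\mathrm{Ind}_U^K\lambda)\boxtimes z$ with $\lambda$ superdiagonal.*

*Proof.* Each $K$ contains $A_k^1=F^k\rtimes\mathrm{SL}(k,q)$ with odd index, so it is enough to prove the statement for $A_k^1$. For $k\le1$ this group is $U$, and the statement is clear.

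For $k\ge2$, the group $\mathrm{SL}(k,q)$ has two orbits on the characters of $F^k$. They are represented by $1$ and $\psi(u_{k,k+1})$, with stabilizers $\mathrm{SL}(k,q)$ and $A_{k-1}^1$. Apply Lemma 2.1 and induction on $k$. ∎

Now let $K$ be $A_k$ or $\mathrm{GL}(k+1,q)$. For $S\subseteq\{1,\dots,k\}$ put
$$\lambda_S(u)=\prod_{i\in S}\psi(u_{i,i+1}),\qquad\Gamma_S=\mathrm{Ind}_U^K\lambda_S .$$
Every superdiagonal character is conjugate to some $\lambda_S$ under a diagonal matrix in $K$.

Let $\rho_i$ be the regular representation of $F$, pulled back along $u\mapsto u_{i,i+1}$. The group $U_3$ has a representation of degree $q$, induced from the character $\psi(u_{13})$ of the subgroup $u_{12}=0$. Its character is $\pm q$ on the center and $0$ elsewhere, so its tensor square is $\rho_1\rho_2$. By Lemma 2.2(3) and pullback, $\rho_i\rho_{i+1}=0$ in $\mathcal W(U)$.

Multiply this by $\lambda_S$, where $i,i+1\notin S$, and induce to $K$. As $q-1$ is odd, we get
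$$\Gamma_{S\cup\{i,i+1\}}=\Gamma_{S\cup\{i\}}+\Gamma_{S\cup\{i+1\}}+\Gamma_S. \tag{3.1}$$
Induction on $|S|$ now gives:

**Proposition 3.2.** *For $K=A_k$ or $\mathrm{GL}(k+1,q)$, the space $\mathcal W(K\times M)$ is spanned by the $\Gamma_S\boxtimes z$ for which $S$ contains no two consecutive integers.*

Let $\gamma_1$ be the regular representation of $\mathrm{GL}(1,q)$. Let $\gamma_2=\Gamma_{\{1\}}$ be the Gelfand-Graev representation of $\mathrm{GL}(2,q)$. In expressions involving the $\gamma_i$, products denote parabolic induction, which is associative and commutative [Z].

For $\mathrm{GL}(n,q)$, the $\Gamma_S$ in Proposition 3.2 are the $\gamma_1^{n-2j}\gamma_2^j$ with $j=|S|$. There are $\lfloor n/2\rfloor+1$ of these. By Proposition 2.3, this proves Theorem 1.1 for $\mathrm{GL}(n,q)$.

### 3.2. Some Relations in $H^*(U_3)$

For $j\in\mathbb Z/f$, the homomorphisms $u\mapsto u_{12}^{2^j}$ and $u\mapsto u_{23}^{2^j}$ give classes $x_j,y_j\in H^1(U_3)\otimes F$. Let $\Phi$ be the $F$-linear extension of the squaring map of $H^*(U_3)$. It is a ring endomorphism, with $\Phi x_{j+1}=x_j^2$ and $\Phi y_{j+1}=y_j^2$.

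**Lemma 3.3.**

1. *For $r\geq0$ and $s\ge1$, we have $\Phi^r(x_j)\Phi^s(y_{j+1})=\Phi^r(y_j)\Phi^s(x_{j+1})=0$.*
2. *A monomial of degree at least $q$ which involves both some $x_i$ and some $y_j$ is zero.*

*Proof.* We have $x_jy_j=0$, since this product is the coboundary of $u_{13}^{2^j}$. Milnor's primitive Steenrod operations are derivations, and act on $H^1$ as the positive powers of $\Phi$. Applying them, and then powers of $\Phi$, gives
$$\Phi^r(x_j)\Phi^s(y_j)=\Phi^s(x_j)\Phi^r(y_j).$$
Multiplying by $\Phi^s(y_j)$ gives $\Phi^r(x_j)\Phi^{s+1}(y_{j+1})=0$. By symmetry this proves (1).

Taking $r=0$ shows that $x_jy_{j-s}^{2^s}=y_jx_{j-s}^{2^s}$. Hence
$$x_j\,y_{j-s}^{2^s+1}=0\qquad\text{and}\qquad x_j^2\,y_{j-1}^2=0, \tag{3.2}$$
and likewise with $x$ and $y$ exchanged.

Consider a nonzero monomial involving both letters. No index carries both letters. Cut the cycle $\mathbb Z/f$ into arcs, starting a new arc at each occupied index whose letter differs from that of the previous occupied index. There are at least two arcs.

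By (3.2), an index at distance $s$ from the start of the next arc has exponent at most $2^s$. So an arc of length $g$ contributes at most $2^{g+1}-2$ to the degree, and the total degree is at most $(2^f-2)+2=q$. Equality would force every exponent to be maximal, and hence a factor $x_j^2y_{j-1}^2$. This proves (2). ∎

### 3.3. Special Linear Groups

Let $G=\mathrm{SL}(n,q)$ with $(n,q)\ne(3,4)$, and $U=U_n$. We bound the dimension of $\mathcal W(G)\otimes F$.

The ring $RO(F)\otimes F$ is the group algebra of an elementary abelian group of rank $f$. If $\mathfrak m$ is its augmentation ideal, then $w_1$ identifies $\mathfrak m/\mathfrak m^2$ with $H^1(F)\otimes F$. Since $F^\times$ has odd order, the class $a\mapsto a^{2^j}$ lifts to an $F^\times$-eigenvector $Z_j\in\mathfrak m$.

The monomials $Z_S=\prod_{j\in S}Z_j$, for $S\subseteq\mathbb Z/f$, form a basis of $RO(F)\otimes F$. Their eigencharacters are $\chi_S(t)=\prod_{j\in S}t^{2^j}$. These are distinct, except that $\chi_\emptyset=\chi_{\mathbb Z/f}=1$. Complementary sets give inverse characters.

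By Lemma 3.1, $\mathcal W(G)\otimes F$ is spanned by the $\mathrm{Ind}_U^G\mu$, where $\mu=Z_{S_1}\boxtimes\dots\boxtimes Z_{S_{n-1}}$ is pulled back from the superdiagonal. Such an element vanishes unless $\mu$ is fixed by the diagonal subgroup of $G$. That condition means $\chi_{S_i}=\chi^i$ for a character $\chi$ with $\chi^n=1$.

If $\chi=1$, each factor of $\mu$ is a combination of $1$ and $\rho_i$. Then $\mathrm{Ind}_U^G\mu$ is a combination of $\mathrm{GL}(n,q)$-invariant representations. Since $G$ is normal of odd index, it is restricted from $\mathcal W(\mathrm{GL}(n,q))\otimes F$. These elements therefore span a space of dimension at most $\nu(G)$.

It remains to show that $\mu=0$ in $\mathcal W(U)\otimes F$ when $\chi$ has order $d>1$. Here $d$ is odd and $q\ge4$. The indices $i$ not divisible by $d$ fall into $k=(n-n/d)/2$ pairs of consecutive integers. For these indices $S_i$ is nonempty, and $\sum|S_i|=kf$. It is enough to show that the product $\mu'$ of the corresponding factors of $\mu$ vanishes.

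Let $\mathfrak a_i$ be the augmentation ideal of $RO(F)$, pulled back along $u_{i,i+1}$. Let $\mathfrak b=\prod_{d\nmid i}\mathfrak a_i^{|S_i|}$, so that $\mu'$ comes from $\mathfrak b\otimes F$. The group $\mathfrak b$ is spanned by products $z=z_1\cdots z_k$, with one factor $z_l\in\mathfrak a_i\mathfrak a_{i+1}$ for each pair.

Each $z_l$ comes from $F\times F$ and restricts to zero on both axes. So its SWCs of positive degree are sums of monomials involving both letters. By Lemma 3.3(2) and (W1), we have $w_i(z)=0$ for $i>k(q-1)$. By (W3), we have $w_i(z)=0$ for $0<i<q^k/2$. If $k\ge2$, these ranges cover all $i>0$, so $\mathfrak b\subseteq J(U)$.

If $k=1$, then $n=d=3$ and $f$ is even. The sets $S_1,S_2$ are the even and the odd residues, in some order. By (W2), the kernel of the additive map $w_{q/2}:\mathfrak b\to H^{q/2}(U)$ lies in $J(U)$. So it suffices that the $F$-linear extension of this map kills $\mu'$. By (W3), its value is a sum of products
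$$\Phi^{r_0}(x_0)\Phi^{r_1}(y_1)\Phi^{r_2}(x_2)\cdots\Phi^{r_{f-1}}(y_{f-1}),\qquad\sum_j2^{r_j}=2^{f-1},$$
or the same with $x$ and $y$ exchanged. As $f>2$, we have $2^{f-1}>f$, so some $r_j$ is positive. Each product vanishes by Lemma 3.3(1). This proves Theorem 1.1 for $G$.

### 3.4. The Group $\mathrm{SL}(3,4)$

Let $G=\mathrm{SL}(3,4)$, and write $a=u_{12}$ and $b=u_{23}$. For $s\in F^\times$, let $\sigma_s$ be the regular representation of $F$ pulled back to $U$ along $b+sa$. Put $\pi_s=\mathrm{Ind}_U^G\sigma_s$. Fix $s\ne1$, and let $x=\sigma_s-\sigma_1\in RO(U)$.

The character of $x$ is supported on the elements with $ab\ne0$. These have order $4$, so $\pi_s-\pi_1\in I(G)$. Each of them lies in a unique Borel subgroup. The diagonal subgroup of $G$ has order $9$ and preserves $b/a$. Hence $(\pi_s-\pi_1)|_U=9x$ in $RO(U)$.

Identify $H^2(F^2)$ with the space of $\mathbb F_2$-valued quadratic forms. The regular representation of $F$ has $w_1=0$, and its $w_2$ is the norm form $N$. So $w_2(x)$ is the inflation of
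$$N(b+sa)+N(b+a)=\mathrm{Tr}\big((s+1)ab^2\big).$$
By the five-term exact sequence, the kernel of inflation consists of the forms $\mathrm{Tr}(cab)$ with $c\in F$. Our form is not among them. Therefore $w_2(\pi_s)\ne w_2(\pi_1)$, which proves the last sentence of Theorem 1.1.

### 3.5. Chern Classes

*Proof of Theorem 1.4.* In the complex representation ring $R$ of a finite group, let $J$ consist of the elements of degree $0$ with trivial mod $p$ Chern class. Let $I$ consist of the elements whose character vanishes whenever $u^p=1$. Restriction to subgroups of order $p$ shows $J\subseteq I$. Put $\mathcal W=R/(pR+J)$.

Repeat the proof of Lemma 2.2 with $\mathrm U(d)$ and its diagonal torus. It shows that $J$ is an ideal, is stable under pullback and induction, and contains $\Psi^px-\deg x$, where $\Psi^p$ is the Adams operation. Since $\Psi^px\equiv x^p$ mod $p$, we have $x^p=\deg x$ in $\mathcal W$. So induction from a subgroup of index prime to $p$ is surjective. Proposition 2.3 and Lemma 3.1 then carry over with the same proofs.

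Let $\omega$ be the permutation representation of $U_{p+1}$ on $\mathbb F_q^{p+1}$. If every $u_{i,i+1}$ is nonzero then $u^p$ is a transvection, and otherwise $u^p=1$. Comparing characters gives, in $R(U_{p+1})$,
$$q^{p+1}-\Psi^p\omega=(q-1)\prod_{i=1}^p(q-\rho_i).$$
Thus $\rho_1\cdots\rho_p=0$ in $\mathcal W(U_{p+1})$.

As in (3.1), we may now discard every $\Gamma_S$ for which $S$ contains $p$ consecutive integers. So $\mathcal W(\mathrm{GL}(n,q))$ is spanned by products of Gelfand-Graev representations, indexed by the partitions of $n$ with parts at most $p$. The same partitions index the classes with $u^p=1$. Hence $J=I$. ∎

## 4. Symplectic and Orthogonal Groups

### 4.1. Subgroups of $G$

We refer to [T] for the geometry used here. Let $(V,Q)$ be a quadratic space of dimension $m$ over $F$, with polar form $(\ ,\ )$. Assume it is *nonsingular*, meaning that $Q$ vanishes at no nonzero vector of the radical.

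If $m$ is odd, the radical is a line, and we put $G(V)=\mathrm O(V)\cong\mathrm{Sp}(m-1,q)$. If $m$ is even, $G(V)$ denotes either $\mathrm O(V)$ throughout or $\Omega(V)$ throughout. Here $\Omega(V)$ is the kernel of $\mathrm{sgn}(g)=(-1)^{\mathrm{rank}(g-1)}$. Put $G=G(V)$.

We write $v$ also for the functional $(v,\cdot)$. When $Q(v)\ne0$, let $r_v$ be the reflection $x\mapsto x+(x,v)Q(v)^{-1}v$. For a singular vector $e$ and $v\in e^\perp$, the Eichler transformation is
$$\tau(e,v)x=x+(x,v)e+(x,e)v+Q(v)(x,e)e .$$
It lies in $G$ and is additive in $v$.

Choose mutually orthogonal hyperbolic pairs $(e_i,f_i)$. Let $X_k=\langle e_1,\dots,e_k\rangle$, let $V_k$ be the orthogonal complement of the first $k$ pairs, and put $G_k=G(V_k)$. Functionals on $V_k$ are extended by zero on these pairs. The stabilizer of $X_k$ is
$$P_k=N_k\rtimes(\mathrm{GL}(k,q)\times G_k),$$
where $N_k$ consists of the elements acting trivially on $X_k$ and $X_k^\perp/X_k$. Totally singular subspaces of a given dimension form one $G$-orbit, except that the maximal ones form two orbits under $\Omega^+$.

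We identify $V_i$ with the subgroup $\tau(e_i,V_i)$. Thus the stabilizer of $e_1$ is $V_1\rtimes G_1$. For $m\ge3$ it has odd index.

Write $\alpha\cdot z$ for the parabolic induction of $\alpha\boxtimes z$ from $\mathrm{GL}(k,q)\times G_k$. Let $\mathcal P(G)\subseteq\mathcal W(G)$ be the span of all representations parabolically induced from the stabilizers of nonzero totally singular subspaces. Put
$$\overline{\mathcal W}(G)=\mathcal W(G)/\mathcal P(G),$$
and write $\equiv$ for congruence modulo $\mathcal P(G)$. We will show that $\overline{\mathcal W}(G)$ vanishes except for small $m$.

### 4.2. Descent

For $\xi\in V_k^*$, let $G_{k,\xi}$ and $N_{k,\xi}$ be the stabilizers of $\xi$ in $G_k$ and $N_k$. Put $P_{k,\xi}=N_k\rtimes(\mathrm{GL}(k,q)\times G_{k,\xi})$.

**Lemma 4.1.** *Let $k\ge2$ and $N_{k,\xi}\le K\le P_{k,\xi}$. If a representation $z$ of $K$ is trivial on $N_{k,\xi}$, then $\mathrm{Ind}_K^Gz\equiv0$.*

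*Proof.* This is clear if $\xi=0$. Otherwise $P_{k,\xi}$ acts through $A_k$ on the span of $e_1,\dots,e_k,\xi$ in $V^*$. For $v\in V_k$ we have $\xi\circ\tau(e_i,v)=\xi+\xi(v)e_i$. This gives
$$P_{k,\xi}/N_{k,\xi}\cong A_k\times G_{k,\xi}. \tag{4.1}$$
Induce $z$ to $P_{k,\xi}$ and apply Proposition 3.2. We may then assume that $K$ is the preimage of $U_{k+1}\times G_{k,\xi}$ and that $z=\lambda_S\boxtimes z'$, with some $j\le k$ missing from $S$. In this case $N_j\le K\le P_j$, and $z$ is trivial on $N_j$. ∎

Let $m\ge3$. By Lemmas 2.1 and 2.2(4), the space $\mathcal W(G)$ is spanned by the
$$B(\xi,z)=\mathrm{Ind}_{V_1\rtimes G_{1,\xi}}^G(\psi_\xi\otimes z),\qquad\xi\in V_1^*,\quad z\in RO(G_{1,\xi}).$$
Conjugation by $\mathrm{GL}(X_1)$ shows that $B(\xi,z)$ is unchanged when $\xi$ is rescaled.

Call $\xi$ *singular* if it is given by a vector $v$ with $Q(v)=0$, possibly $v=0$. For $m$ odd, this means that $\xi$ vanishes on the radical. If $\xi$ is nonsingular, then $\ker\xi\subset V_1$ is a nonsingular space of dimension $m-3$, and Witt's theorem gives
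$$G_{1,\xi}\cong\mathrm O(\ker\xi)\times R .$$
For $m$ odd, $R$ is trivial. For $m$ even, the first factor is $G_{1,\xi}\cap\Omega(V)$ and $R=\langle r_\xi\rangle\cap G$; in this case the nonsingular $\xi$ form one orbit up to scaling.

**Lemma 4.2.** *We have $B(\xi,z)\equiv0$ in each of the following cases:*

1. *$\xi$ is singular;*
2. *$\xi$ is nonsingular and $z=z_0\boxtimes\epsilon$, where $z_0\in\mathcal P(\mathrm O(\ker\xi))$ and $\epsilon$ is a character of $R$.*

*Proof.* (1) This is clear for $\xi=0$. Otherwise choose the pairs so that $\xi=e_2$. Then $G_{1,\xi}=V_2\rtimes G_2$. By Lemma 2.1 we may assume that $B(\xi,z)$ is induced from a representation $\psi_{e_2}\otimes\psi_{\xi'}\otimes z'$ of $V_1\rtimes(V_2\rtimes G_{2,\xi'})$.

The group $N_2$ consists of the $\tau(e_1,u)\tau(e_2,v)$ with $u\in Fe_2+V_2$ and $v\in V_2$. Such an element fixes $\xi'$ exactly when $\xi'(u)=\xi'(v)=0$. So our representation is trivial on $N_{2,\xi'}$, and Lemma 4.1 applies.

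(2) We may assume that $z_0$ is parabolically induced from the stabilizer $P'$ of $\langle e_2,\dots,e_k\rangle$, where $k\geq2$ and the pairs $(e_i,f_i)$ for $2\le i\le k$ lie in $\ker\xi$. Then $B(\xi,z)$ is induced from $K=V_1\rtimes(P'\times R)\le P_{k,\xi}$. An element of $N_{k,\xi}$ has the form $\tau(e_1,u)n$, with $\xi(u)=0$ and $n$ in the unipotent radical of $P'$. It lies in $K$ and acts trivially, so Lemma 4.1 applies again. ∎

Now let $\xi,\xi'\in V_2^*$. Let $M\le G_2$ fix both, and let $z$ be a representation of $M$. Define a character of $N_2$ by
$$\psi_{\xi,\xi'}\big(\tau(e_1,u)\tau(e_2,v)\big)=\psi\big(\xi(u)+\xi'(v)\big),$$
and put
$$C(\xi,\xi',z)=\mathrm{Ind}_{N_2\rtimes M}^G(\psi_{\xi,\xi'}\otimes z).$$
We have $N_2/\tau(e_1,Fe_2)\cong X_2\otimes V_2$. So conjugation by $\mathrm{GL}(X_2)$ shows that $C(\xi,\xi',z)$ is unchanged by an invertible linear substitution in the pair $(\xi,\xi')$.

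**Lemma 4.3.** *Suppose $\xi\ne0$, and put $V_2^\xi=V_2\cap\ker\xi$. Then*
$$C(\xi,\xi',z)=\mathrm{Ind}_{V_1\rtimes(V_2^\xi\rtimes M)}^G(\psi_\xi\otimes\psi_{\xi'}\otimes z).$$
*In particular, it has the form $B(\xi,z')$.*

*Proof.* Induce the characters $\psi_{\xi,\xi'}$ and $\psi_\xi\otimes\psi_{\xi'}$ to $V_1\rtimes(V_2\rtimes M)$. Both results have degree $q$. The second is irreducible, since $V_2^\xi\rtimes M$ is the stabilizer of $\xi$ in $V_2\rtimes M$. The two characters agree where both are defined, so Mackey's formula gives a nonzero intertwining map. Hence the two induced representations are isomorphic. Tensor with $z$ and induce to $G$. ∎

### 4.3. The Quotient $\overline{\mathcal W}(G)$

For $m\le1$ the group $G$ is trivial. For $m=2$ we use Lemma 2.2(4). The groups $\Omega^\pm(2,q)$ have odd order, so $\mathcal W$ has basis $1$. For the dihedral groups $\mathrm O^\pm(2,q)$ it has basis $1,\mathrm{sgn}$, and $\mathrm{reg}=1+\mathrm{sgn}$. In the plus type, $\mathrm{reg}$ is parabolically induced. So $\overline{\mathcal W}$ has dimension $0,1,1,2$ for $\Omega^+,\Omega^-,\mathrm O^+,\mathrm O^-$ respectively.

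**Proposition 4.4.** *For $m=3,4,5,8$ we have $\dim\overline{\mathcal W}(G)\le1$. For all other $m\ge3$ we have $\overline{\mathcal W}(G)=0$.*

*Proof.* By Lemma 4.2, we need only consider $B(\xi,z_0\boxtimes\epsilon)$ with $\xi$ nonsingular, and with $z_0$ running over a spanning set of $\overline{\mathcal W}(\mathrm O(\ker\xi))$.

**The case $m=3$.** Here $V_1$ is a line and $G_1=1$. So $\overline{\mathcal W}(G)$ is spanned by a single $B(\xi,1)$. It is also spanned by $\mathrm{reg}\equiv(q-1)B(\xi,1)$.

**The case $m=4$.** Let $v\in V_1$ be nonsingular, so $G_{1,v}=R$. There is a $u\in V_1$ with $u+r_vu=v$. When $G=\mathrm O(V)$, Lemma 2.4 with $K_0=V_1$, $t=r_v$ and $\lambda=\psi_u$ gives
$$B(v,1+\mathrm{sgn})=\mathrm{Ind}_{V_1}^G\psi_v=\mathrm{Ind}_{V_1}^G1\equiv0 .$$
So for either choice of $G$ we have $B(v,z)\equiv(\deg z)B(v,1)$.

For later use, we note that $\overline{\mathcal W}(G)$ is spanned by
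$$\delta=\mathrm{Ind}_R^G1 .$$
Indeed, each character of $V_1$ occurs in $\mathrm{Ind}_R^{V_1\rtimes G_1}1$ with the odd multiplicity $[G_1:R]$, and $G_1$ has $q-1$ orbits of nonsingular vectors. By Lemma 2.1, $\delta\equiv B(v,1)$.

**The case $m=5$.** Write $V_1=\langle e_2,f_2,d\rangle$, where $d$ spans the radical and $Q(d)=1$. The functionals with $\xi(d)=1$ form two $G_1$-orbits, of sizes $q(q\pm1)/2$, according to the type $\pm$ of $\ker\xi$. For $c\in F$, define $\xi_c$ by
$$\xi_c(d)=\xi_c(e_2)=1,\qquad\xi_c(f_2)=c .$$
Its kernel is $\langle e_2+d,f_2+cd\rangle$, which has plus type exactly when $\mathrm{Tr}\,c=0$.

The involution $t=\tau(e_2,d)$ fixes $e_2$ and $d$, and sends $f_2$ to $f_2+e_2+d$. So it fixes every $\xi_c$. If $\eta(d)=c$ and $\eta(e_2)=0$, then $\eta+\eta\circ t=\xi_c+\xi_0$. Lemmas 2.4 and 4.2(2) give
$$B(\xi_c,\mathrm{reg})=B(\xi_0,\mathrm{reg})\equiv0 .$$
Hence there are two classes $\beta^\pm$ such that $B(\xi,z)\equiv(\deg z)\beta^\pm$ for $\xi$ of type $\pm$.

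The group $N_2$ is abelian, with elements $\tau(e_1,ae_2+bd)\tau(e_2,b'd)$. Consider its character $\lambda=\psi(a+b)$. The characters of $V_1$ extending $\lambda|_{V_1\cap N_2}$ are the $\psi_{\xi_c}$, and there are $q/2$ of each type. The subgroup $V_1N_2$ has index $q^2-1$ in $V_1\rtimes G_1$. So each $\psi_{\xi_c}$ occurs in $\mathrm{Ind}_{N_2}^{V_1\rtimes G_1}\lambda$ with multiplicity
$$\frac{(q^2-1)\,q/2}{q(q\pm1)/2}=q\mp1,$$
which is odd. Thus $\mathrm{Ind}_{N_2}^G\lambda\equiv\beta^++\beta^-$.

On the other hand, exchanging the two hyperbolic pairs conjugates $\lambda$ to $\psi(a+b')$. This character is trivial on $\tau(e_1,Fd)$, which is central in $V_1\rtimes G_1$. Its induction therefore involves only singular $\xi$. Hence $\beta^++\beta^-\equiv0$.

**The case $m=6$.** Take a nonsingular $v\in V_2$. By the case $m=3$, the space $\overline{\mathcal W}(G)$ is spanned by the
$$B(v,\mathrm{reg}\boxtimes\epsilon)=\mathrm{Ind}_{V_1\rtimes R}^G(\psi_v\otimes\epsilon).$$
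The involution $t=r_vr_{v+e_2}\in G_1$ fixes $v$ and centralizes $R$. The vector $u=Q(v)f_2$ is fixed by $R$, and $u+tu=v+e_2$. By Lemma 2.4 with $\lambda=\psi_u$, we may replace $\psi_v$ by $\psi_{e_2}$. The result is $\equiv0$ by Lemma 4.2(1).

**The case of odd $m\ge7$.** Choose $e_2,f_2\in\ker\xi$. The space $\overline{\mathcal W}(\mathrm O(\ker\xi))$ is spanned by elements $B(\xi',z)$, with $\xi'$ a nonzero functional on $V_2^\xi$. Extend $\xi'$ by zero on the radical of $V$. By Lemma 4.3,
$$B\big(\xi,B(\xi',z)\big)=C(\xi,\xi',z)=C(\xi',\xi,z)=B(\xi',z')$$
for some $z'$. As a functional on $V_1$, $\xi'$ is singular. So this is $\equiv0$.

**The case of even $m\ge10$.** Here $\overline{\mathcal W}(\mathrm O(\ker\xi))=0$ by the previous case.

**The case $m=8$.** For $G=\Omega(V)$ the bound follows from the case $m=5$. For $G=\mathrm O(V)$ it is part of the next lemma. ∎

### 4.4. Dimension Eight

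**Lemma 4.5.** *Let $m=8$.*

1. *If $G=\mathrm O(V)$, then $\dim\overline{\mathcal W}(G)\le1$.*
2. *For either choice of $G$, we have $\gamma_2\cdot\delta\in\gamma_1\cdot\mathcal W(G_1)$.*

*Proof.* Write $V_2=\langle e_3,f_3\rangle\perp V_3$. Let $r'$ be a reflection of the plane $V_3$, and put $M=\langle r'\rangle\cap G$. Thus $\delta=\mathrm{Ind}_M^{G_2}1$. We compute $C=C(e_3,f_3,1_M)$ in three ways.

Let $t$ make the exchanges $e_1\leftrightarrow e_2$, $f_1\leftrightarrow f_2$ and $e_3\leftrightarrow f_3$, and act on $V_3$ as $r'$. This is an involution in $\Omega(V)$. It normalizes $N_2\rtimes M$ and conjugates $\psi_{e_3,0}$ to $\psi_{0,f_3}$. By Lemma 2.4,
$$C=\mathrm{Ind}_{N_2\rtimes M}^G1=\mathrm{reg}_{\mathrm{GL}(2,q)}\cdot\delta=(\gamma_1^2+\gamma_2)\cdot\delta. \tag{4.2}$$

(1) Put $v=e_3+f_3$ and $r=r_v$. By the case $m=5$, the space $\overline{\mathcal W}(G)$ is spanned by $B(v,\beta^+\boxtimes1)$ and $B(v,\beta^+\boxtimes\mathrm{sgn})$. By Lemma 4.3,
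$$C=C(v,e_3,1_M)=B(v,z),\qquad z=\mathrm{Ind}_{V_2^v\rtimes M}^{G_{1,v}}\psi_{e_3}.$$
To compute $z$, induce first to $(V_2^v\rtimes\langle rr'\rangle)\times\langle r\rangle$. This gives two characters, taking opposite values on $r$. The functional $e_3$ is nonzero on the radical $Fv$ of $V_2^v$, and $\langle rr'\rangle$ has odd index in its stabilizer in $\mathrm O(V_2^v)$. Therefore
$$z=B(e_3,z_1)\boxtimes1+B(e_3,z_2)\boxtimes\mathrm{sgn},$$
where the $B(e_3,z_i)$ are formed in $\mathrm O(\ker v)$ and the $z_i$ have odd degree. Both $B(e_3,z_i)$ are $\equiv\beta^+$. Since $C\equiv0$ by (4.2), the two spanning elements are congruent.

(2) Put $V'=\langle e_2,f_2\rangle\perp V_3$, $N'=\tau(e_3,V')$ and $K'=\tau(e_2,V_3)\rtimes M$. Note that $\tau(e_2,ce_3)=\tau(e_3,ce_2)$. By Lemma 4.3, $C$ is induced from the character of
$$V_1\rtimes\big(\tau(e_3,Fe_2)\times K'\big)$$
which is $\psi_{e_3}$ on $V_1$, is $\psi(c)$ on $\tau(e_3,ce_2)$, and is trivial on $K'$.

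Induce this first to $V_1\rtimes(N'\rtimes K')$. The result has a basis indexed by the $u\in V'$ with $(u,e_2)=1$. The group $N'$ acts on the basis vector $u$ by $\psi_u$, and $K'$ permutes the basis. The $K'$-orbits are represented by $u_a=f_2+ae_2$ for $a\in F$, each with stabilizer $M$. Hence
$$C=\sum_{a\in F}\mathrm{Ind}_{V_1\rtimes(N'\rtimes M)}^G(\psi_{e_3}\otimes\psi_{u_a}).$$

Now use (4.1) for the singular plane $\langle e_1,e_3\rangle$ and the functional $u_a$. The group $V_1\rtimes(N'\rtimes M)$ is the preimage of $U_3\times M$, and $\psi_{e_3}\otimes\psi_{u_a}$ is $\lambda_{\{1,2\}}$. By (3.1), we may replace it with $\lambda_{\{1\}}+\lambda_{\{2\}}+\lambda_\emptyset$.

The last two characters are trivial on $V_1$, so they induce to elements of $\gamma_1\cdot\mathcal W(G_1)$. The first does not depend on $a$, so its $q$ contributions cancel. Thus $C\in\gamma_1\cdot\mathcal W(G_1)$, and (4.2) gives the claim. ∎

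### 4.5. Proof of Theorem 1.1

Only the symplectic and orthogonal groups remain. By Proposition 3.2 and induction on $m$, the space $\mathcal W(G)$ is spanned by the
$$\gamma_1^i\gamma_2^j\cdot z .$$
Here $z$ runs over lifts of a spanning set of $\overline{\mathcal W}$ in dimension $m_0=m-2i-4j$. For $m_0=4$ we take $z=\delta$.

Two adjustments are needed. First, Lemma 4.5(2) and $\overline{\mathcal W}=0$ in dimension $6$ express $\gamma_2\cdot\delta$ in terms of $\gamma_1^2\cdot\delta$ and elements with $m_0\le2$. So for $m_0=4$ we need only $j=0$.

Second, for $G=\Omega^+(2n,q)$ and $m_0=0$, we must induce from both classes of maximal totally singular subspaces. If $i\ge1$, both choices give the element $\gamma_1^{i-1}\gamma_2^j\cdot1$ induced from $\mathrm{GL}(n-1,q)\times\Omega^+(2,q)$. So an extra element is needed only when $2j=n$.

Using Proposition 4.4, we assign a class from Section 2.4 to each remaining element.

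| $G$ | $m_0$ | class assigned to $\gamma_1^i\gamma_2^j\cdot z$ |
|---|---|---|
| $\mathrm{Sp}$ | $1$ | $\mathsf a_{2j}$ |
| $\mathrm{Sp}$ | $3$ | $\mathsf b_{2j+1}$ |
| $\mathrm{Sp}$ | $5$ | $\mathsf c_{2j+2}$ |
| $\mathrm O^+,\ \Omega^+$ | $0$ | $\mathsf a_{2j}$ (two elements and two classes for $\Omega^+$ if $2j=n$) |
| $\mathrm O^+$ | $2$ | $\mathsf b_{2j+1}$ |
| $\Omega^-$ | $2$ | $\mathsf a_{2j}$ |
| $\mathrm O^-$ | $2$ | $\mathsf a_{2j}$ and $\mathsf b_{2j+1}$ (two choices of $z$) |
| $\mathrm O^\pm,\ \Omega^\pm$ | $4$ | $\mathsf c_2$ (here $j=0$) |
| $\mathrm O^\pm,\ \Omega^\pm$ | $8$ | $\mathsf c_{2j+4}$ |

In each row, the condition $i\ge0$ ensures that the class exists in $G$. No class is used twice. Hence $\dim\mathcal W(G)\le\nu(G)$, and Proposition 2.3 completes the proof. ∎

*Proof of Corollary 1.2.* By Theorem 1.1, the map $w(x)\mapsto(\deg x-\chi_x(t))_t$ identifies $w(RO(G))$ with a lattice of full rank in $\mathbb Z^{\nu(G)-1}$. Choose a basis $D_i$ of $w(RO(G))$. Then $w(\pi)=\prod_iD_i^{m_i}$, where the integers $m_i$ are rational linear forms in the $\deg\pi-\chi_\pi(t)$. Expand each factor by the binomial series. ∎

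## 5. Product Formula for Total SWCs

Let $G$, $V$, $X$, $E$ and $P$ be as in Theorem 1.3. From here on we work in $RO$ rather than $\mathcal W$. For a $P$-orbit $\mathcal O\subseteq E^\vee$, put $\sigma_{\mathcal O}=\bigoplus_{v\in\mathcal O}v$.

**Proposition 5.1.** *Each $\sigma_{\mathcal O}$ is the restriction of some $\Sigma_{\mathcal O}\in RO(G)$.*

Each orbit has a rank, defined below. By induction, it is enough to find a virtual representation whose restriction is $\sigma_{\mathcal O}$ plus characters of smaller rank.

### 5.1. Grassmannians

Let $G=\mathrm{GL}(n,q)$. Then $E=\mathrm{Hom}(V/X,X)$ and $E^\vee=\mathrm{Hom}(X,V/X)$. The orbits are classified by the rank $k\le\lfloor n/2\rfloor$ of a linear map.

Consider the permutation representation on $k$-dimensional subspaces $Y\subseteq V$. The $E$-orbit of $Y$ is determined by $Y\cap X$ and by the image $\overline Y$ of $Y$ in $V/X$. It contributes each character in $\mathrm{Hom}(X/(Y\cap X),\overline Y)$ once. These characters have rank at most $k$. A character of rank $k$ occurs for exactly one orbit, where $\overline Y$ is its image and $Y\cap X=0$. This proves Proposition 5.1 for $\mathrm{GL}(n,q)$.

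### 5.2. Oscillator Representations

Let $G=\mathrm{Sp}(2n,q)$, and write $V=X\oplus X^*$, so that $P=E\rtimes\mathrm{GL}(X)$. The group $E$ is generated by the transvections $t_a(x,y)=(x+y(a)a,y)$, for $a\in X$. Its characters correspond to the quadratic forms $Q'$ on $X$, by $v_{Q'}(t_a)=\psi(Q'(a))$.

The *rank* of $Q'$ is the dimension of its nonsingular quotient. There is one orbit for each odd rank, and there are two for each positive even rank.

Let $(W,Q)$ be a nonsingular quadratic space of even dimension $r>0$, with polar form $b$. Let $\mathcal S$ be the space of real functions on $\mathrm{Hom}(X,W)$. For $v=(x,y)\in V$ and $w\in W$, define an operator on $\mathcal S$ by
$$(h(v,w)s)(\phi)=\psi\big(b(\phi x,w)+Q(w)y(x)\big)\,s(\phi+y\otimes w).$$
These operators generate all translations and all multiplications by characters, so only scalars commute with all of them.

Let $\widetilde G$ be the group of pairs $(g,A)$, with $g\in G$ and $A$ an orthogonal operator on $\mathcal S$, such that $Ah(v,w)A^{-1}=h(gv,w)$ for all $v,w$. Direct substitution shows that $\widetilde G$ contains the following pairs:

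- $g\in\mathrm{GL}(X)$, with $(As)(\phi)=s(\phi g)$;
- $e\in E$, with $(As)(\phi)=v_{Q\circ\phi}(e)s(\phi)$;
- the map $(x,y)\mapsto(y,x)$, after identifying $X=X^*=F^n$, with $A$ the normalized Fourier transform for the pairing $\psi\big(\sum_ib(\phi_i,\phi_i')\big)$.

For the last pair one uses $b(w,w)=0$, which makes the translation and the multiplication in $h(v,w)$ commute.

The first components generate $G$. So $\widetilde G$ is a central extension of $G$ by $\pm1$, and its action on $\mathcal S$ commutes with that of $\mathrm O(W)$. The first two formulas split the extension over $P$, which has odd index. Hence it splits over $G$.

On $E$, a splitting over $G$ differs from the formula above by a $\mathrm{GL}(X)$-invariant character. Such a character is trivial unless $q=2$ and $n\le2$. In those cases the nontrivial one extends to the sign character of $G\cong S_3$ or $S_6$, and we can twist by it. So $\mathcal S$ becomes a representation of $G\times\mathrm O(W)$, with $E$ acting by the formula above.

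Let $\theta_W$ and $\theta_W'$ be the subspaces on which $\mathrm O(W)$ acts trivially and by $\mathrm{sgn}$, respectively. The multiplicity of $v_{Q'}$ in $\theta_W$ is the number of $\mathrm O(W)$-orbits on $\{\phi:Q\circ\phi=Q'\}$. For $\theta_W'$, we count only orbits whose stabilizers lie in $\Omega(W)$. Only forms of rank at most $r$ occur, and Witt's theorem gives the following.

- If $Q'$ has rank $r$, there is one free orbit when $Q'$ has the type of $W$, and there is no orbit otherwise.
- If $Q'$ has rank $r-1$, there is one orbit, and its stabilizer is generated by a reflection.

So $\theta_W$ has the required restriction for the orbit of rank $r$ and type $W$, and $\theta_W-\theta_W'$ has it for the orbit of rank $r-1$. This completes the proof of Proposition 5.1. ∎

*Proof of Theorem 1.3.* Let $t\in G$ be an involution. Some $G$-translate of $X$ lies between the image and the kernel of $t-1$, so $t$ is conjugate into $E$. By Theorem 1.1, restriction to $E$ is therefore injective on $w(RO(G))$.

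Put $\mathcal D_{\mathcal O}=w(\Sigma_{\mathcal O})$. It has the required restriction, and it is unique by this injectivity. Finally, $m_{\mathcal O}(\pi)$ is the multiplicity of $\sigma_{\mathcal O}$ in $\pi|_E$. The two sides of the product formula lie in $w(RO(G))$ and agree on $E$, so they are equal. ∎

## 6. Examples

### 6.1. The Group $\mathrm{GL}(3,q)$

There is one nontrivial orbit. Let $\Pi$ be the permutation representation on the projective plane, and let $t$ be a transvection. Then every orthogonal $\pi$ satisfies
$$w(\pi)=w(\Pi)^{(\deg\pi-\chi_\pi(t))/q^2}.$$

### 6.2. The Group $\mathrm{Sp}(4,q)$

There are three nontrivial orbits: the forms of rank $1$, and the forms of rank $2$ and type $\pm$. Write $\theta_\pm$ and $\theta_\pm'$ for the representations attached to the two quadratic planes. Counting orbits as in Section 5.2 gives
$$\theta_-'|_E=\sigma_-,\qquad\theta_-|_E=1+\sigma_1+\sigma_-,\qquad\theta_+'|_E=(q+1)+\sigma_+ .$$
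Thus every orthogonal $\pi$ satisfies
$$w(\pi)=w(\theta_-)^{m_1}\,w(\theta_+')^{m_+}\,w(\theta_-')^{m_--m_1}.$$
The sums of a rank $1$ character over the elements of $E$ in the classes $\mathsf b_1,\mathsf a_2,\mathsf c_2$ are $-1,\ q-1,\ 1-q$. For a character of type $\pm$ they are $\pm q-1,\ -1,\ 1\mp q$. Therefore
$$m_1=\frac1{q^3}\Big(\deg\pi-\chi_\pi(\mathsf b_1)+(q-1)\big(\chi_\pi(\mathsf a_2)-\chi_\pi(\mathsf c_2)\big)\Big),$$
$$m_\pm=\frac1{q^3}\Big(\deg\pi-\chi_\pi(\mathsf a_2)+(\pm q-1)\big(\chi_\pi(\mathsf b_1)-\chi_\pi(\mathsf c_2)\big)\Big).$$

### 6.3. The Steinberg Representation

The Steinberg representation of $\mathrm{Sp}(2n,q)$ has degree $q^{n^2}$, and its character vanishes at involutions. Since $|E|=q^{n(n+1)/2}$, we obtain
$$w(\mathrm{St})=\Big(\prod_{\mathcal O}\mathcal D_{\mathcal O}\Big)^{q^{n(n-1)/2}}.$$
In particular, $w_k(\mathrm{St})=0$ unless $q^{n(n-1)/2}$ divides $k$.
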